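\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\INt}{int}

\begin{document}

\title[Sets with positive reach in all dimensions]{The local structure of sets with positive reach in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

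\begin{abstract}
We characterize the local structure of sets with positive reach in $\R^d$ for every $d$. Near each of its points such a set is a ``tower'': it is built from convex sets in at most $d$ steps, by $C^{1,1}$ changes of coordinates and quadratic pinchings along closed sets, with one constant controlling all steps. Conversely, every small tower has positive reach. Earlier descriptions covered the sets of dimension at most two. We deduce that a set with positive reach is a topological $k$-manifold with boundary if and only if each of its tangent cones which is a vector space has dimension $k$; this answers a question of Lytchak. We also list all germs of sets with positive reach in $\R^3$ up to ambient homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Federer \cite{Fe59} introduced sets with positive reach as a class which contains closed convex sets and compact smooth submanifolds and still carries curvature measures. Many conditions equivalent to positive reach are known (see \cite{Fe59,Ba82,Vi83,Ly05,Th23}), but they do not say what a set satisfying them looks like. Rataj and Zaj\'\i\v cek \cite[Section~7]{RZ17} singled out the description of the local structure for $d\geq3$ as a very difficult problem, and the introductions of \cite{Ly24} and \cite{RZ26} express doubts that it can be solved.

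Let $A\subset\R^d$ have positive reach and let $a\in A$. Three cases have been settled. The first is \cite[Theorem~6.4]{RZ17}:
\medskip

{\bf (A)}\quad {\it If $d=2$ and $a$ is a non-isolated boundary point, then near $a$ the set $A$ is congruent to the hypograph of a Lipschitz semiconcave function, or to the region between a Lipschitz semiconvex and a Lipschitz semiconcave function.}
\medskip

The second is due to Lytchak \cite[Theorem~1.2]{Ly24}; for $\dim A=d$ it goes back to Reshetnyak \cite{Re56}:
\medskip

{\bf (B)}\quad {\it If $\dim\Tan(A,a)=\dim A$, then a neighbourhood of $a$ in $A$ is the image of a convex body under a $C^{1,1}$ embedding.}
\medskip

The third is the recent theorem of Rataj and Zaj\'\i\v cek \cite{RZ26}:
\medskip

{\bf (C)}\quad {\it If $\dim A=2$ and $\dim\Tan(A,a)=1$, then a neighbourhood of $a$ in $A$ is a $C^{1,1}$-diffeomorphic image of a planar set whose ``leaves'' have been rotated independently around a common axis.}
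\medskip

It is also shown in \cite{RZ26} that the points with $k$-dimensional tangent cone lie locally on a $k$-dimensional $C^{1,1}$ surface. For $\dim A\geq3$ we know of no description of $A$ near a point where $\dim\Tan(A,a)<\dim A$, even in $\R^3$.

We give a description valid in every dimension. It uses the notion of a \emph{$K$-tower} over an open convex set $U\subset\R^n$ (Definition~\ref{tower}). This is a subset of $U\times\R^{d-n}$ which admits one of two local forms. Near a point of $U$ whose fibre is a singleton, it lies in a quadratic horn around a $C^{1,1}$ graph. Near any other point of $U$, a $C^{1,1}$ change of coordinates turns it into the closure of a tower over a convex set of dimension $n+1$. For $n=d$ a tower is just the convex set $U$. The number $K$ bounds the horns and the coordinate changes at all levels. Our main result (Theorem~\ref{main} and Corollary~\ref{maincor}) is the following.
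\medskip

{\bf (D)}\quad {\it For $a\in A\subset\R^d$ we have $\reach(A,a)>0$ if and only if there is $K>0$ such that $A\cap\oB(a,r)$ is a $K$-tower (over $\R^0$) for all small $r>0$. For small compact sets, the best $K$ is comparable with $1/\reach A$.}
\medskip

At a given point the first levels of the tower can be merged (Theorem~\ref{germ}):
\medskip

{\bf (E)}\quad {\it If $\dim\Tan(A,a)=k\geq 1$, then a neighbourhood of $a$ in $A$ is the image, under a quadratic diffeomorphism, of the closure of a tower over a $k$-dimensional convex set. For $k=d-1$ this closure is the region between a semiconvex and a semiconcave function on a convex body.}
\medskip

Lytchak closes the introduction of \cite{Ly24} with three questions. The first was answered in \cite{RZ26}. The second asks for an infinitesimal characterization of topological manifolds with boundary among sets with positive reach (for manifolds without boundary see \cite[Proposition~1.4]{Ly05}). We answer it in Theorem~\ref{manif}:
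\medskip

{\bf (F)}\quad {\it A set with positive reach is a topological $k$-manifold with boundary if and only if each of its tangent cones which is a vector space has dimension $k$.}
\medskip

The third question asks for all germs of three-dimensional sets with positive reach up to homeomorphism. We answer it for subsets of $\R^3$ (Theorem~\ref{three}):
\medskip

{\bf (G)}\quad {\it Up to homeomorphisms of $\R^3$, the germs of sets with positive reach at non-isolated points are exactly the germs of the sets
$\{|x|\leq1,\ |y|\leq f(x),\ |z|\leq g(x,y)\}$ with $f,g\geq0$ smooth.}
\medskip

Unlike (A)--(C), the description (D) uses an atlas at each level rather than a single chart. Example~\ref{mobius} shows that the single-chart form (G) fails in $\R^4$, even up to homeomorphism. We do not settle the third question for three-dimensional subsets of $\R^d$, $d\geq4$.

The proof interpolates between positive reach and convexity. It is known that a set has positive reach if and only if the midpoint of every chord is quadratically close to the set. We require in addition that the correction of the midpoint leaves the first $n$ coordinates unchanged. For $n=d$ this is convexity. The key step (Proposition~\ref{step}) shows that, near any fibre which is not a point, an explicit cubic change of one coordinate raises $n$ by one. It multiplies the constant only by a dimensional factor, however small or thin the fibre is. The idea of convexifying by a quadratic shear comes from \cite{Re56,Ly24}. Whitney's extension theorem was first applied to these problems in \cite{Ly24} and then in \cite{RZ26}.

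\section{Preliminaries}

\subsection{Notation}
Open and closed balls are written $B(c,r)$ and $\oB(c,r)$, and $e_1,\dots,e_d$ is the canonical basis of $\R^d$. For $0\leq n\leq d$ we write points of $\R^d=\R^n\times\R^{d-n}$ as $(w,v)$, put $\pi_n(w,v)=w$, and identify $\R^n$ with $\R^n\times\{0\}$; here $\R^0=\{0\}$. When $n$ is understood, vectors in the kernel of $\pi_n$ are called \emph{vertical}. For $A\subset\R^d$, $w\in\R^n$ and $V\subset\R^n$ we set
$$A_w:=\{v:\ (w,v)\in A\},\qquad A|V:=A\cap\pi_n^{-1}(V).$$
We say that $A$ \emph{lies over} a nonempty convex set $U\subset\R^n$ if $A$ is bounded, $\pi_n(A)=U$, and $A$ is closed in $U\times\R^{d-n}$. Thus the sets lying over $\R^0$ are the nonempty compact sets.

For $a\in A$, $\reach(A,a)$ is the supremum of the $r\geq0$ such that each $x\in B(a,r)$ has a unique nearest point $\Pi_A(x)$ in $A$, and $\reach A:=\inf_{a\in A}\reach(A,a)$. The tangent cone $\Tan(A,a)$ consists of all limits of $t_i(a_i-a)$ with $t_i>0$ and $A\ni a_i\to a$. We call it \emph{linear} if it is a vector space. A function $\vf$ on a convex set is \emph{semiconcave} if $\vf-c|\cdot|^2$ is concave for some $c$, and \emph{semiconvex} if $-\vf$ is semiconcave.

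The letter $C$ denotes constants which depend only on $d$ and may change from line to line.

\subsection{Known results}

\begin{proposition}\label{known}
Let $a\in A\subset\R^d$.
\begin{enumerate}
\item[(i)] If $A$ is closed, then $\reach A\geq1/K$ if and only if
$$\dist(q-p,\Tan(A,p))\leq K|q-p|^2/2\quad\text{for all } p,q\in A.$$
\item[(ii)] If $\reach A>0$, then $\Pi_A$ is continuous near $A$ and $\Tan(A,a)$ is convex. Moreover, $\dist(p+tu,A)/t\to0$ as $A\ni p\to a$ and $t\to0_+$, uniformly for $u$ in compact subsets of $\Tan(A,a)$.
\item[(iii)] If $\reach(A,a)>0$, then there is $K$ with $\reach(A\cap\oB(a,r))\geq1/K$ for all small $r>0$.
\item[(iv)] If $A$ is compact with positive reach, then so is its image under a $C^{1,1}$ diffeomorphism defined near $A$.
\end{enumerate}
\end{proposition}

For (i) and (iv) see \cite[Theorems 4.18, 4.19]{Fe59}. For (ii) see \cite[Theorem~4.8]{Fe59} and \cite[Proposition~3.8]{Vi83}; the uniformity holds because the quotient is $1$-Lipschitz in $u$. For (iii) see \cite[Lemma~3.4]{RZ17} and \cite[Corollary~16.17]{Th23}.

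We also need the Whitney--Glaeser theorem (\cite{Gl58}, see also \cite{LG09}).

\begin{proposition}\label{whitney}
Let $E\subset\R^n$ and let $\ell_w:\R^n\to\R^{d-n}$, $w\in E$, be affine mappings such that, for $w,w'\in E$,
$$|\ell_w(w')-\ell_{w'}(w')|\leq M|w-w'|^2,\qquad\|D\ell_w-D\ell_{w'}\|\leq M|w-w'|.$$
Then there is $\sigma:\R^n\to\R^{d-n}$ with $CM$-Lipschitz derivative whose first order Taylor polynomial at each $w\in E$ is $\ell_w$.
\end{proposition}

\section{Basic results on the midpoint condition}

\begin{definition}
Let $0\leq n\leq d$ and $K>0$. A set $A\subset\R^d$ is \emph{$(n,K)$-convex} if for all $p,q\in A$, with $m:=(p+q)/2$, there is $r\in A$ such that
\begin{equation}\label{mid}
\pi_n(r)=\pi_n(m)\quad\text{and}\quad|r-m|\leq K|p-q|^2.
\end{equation}
\end{definition}

An $(n+1,K)$-convex set is $(n,K)$-convex. If $A$ is $(n,K)$-convex, then so is $A|V$ for convex $V\subset\R^n$, and the fibres $A_w$ are $(0,K)$-convex. If, in addition, $A$ is bounded and contained in $V\times\R^{d-n}$, then its closure in $V\times\R^{d-n}$ is $(n,K)$-convex, by compactness.

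\begin{lemma}\label{arc}
Let $A$ lie over a convex set $U\subset\R^n$ and be $(n,K)$-convex. If $p,q\in A$ and $K|p-q|\leq1/16$, then $A$ contains a curve
$$\gamma(t)=(1-t)p+tq+\eta(t),\qquad t\in[0,1],$$
where $\eta$ is vertical and $16K|p-q|^2$-Lipschitz, and $\eta(0)=\eta(1)=0$. In particular, $\gamma$ is $2|p-q|$-Lipschitz, and $\Tan(A,p)$ contains a vector which differs from $q-p$ by a vertical vector of norm at most $16K|p-q|^2$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ parametrize $[p,q]$ affinely. Obtain the polygon $\gamma_{j+1}$ from $\gamma_j$ by moving the midpoint of each of its $2^j$ sides into $A$ according to \eqref{mid}. If $l_j$ is the length of the longest side of $\gamma_j$, then $l_{j+1}\leq\frac12l_j(1+2Kl_j)$. Since $\exp(8Kl_0)<2$, induction gives $l_j\leq2^{1-j}l_0$. So $\gamma_{j+1}-\gamma_j$ is vertical, vanishes at $0$ and $1$, and has Lipschitz constant at most $2^{j+1}Kl_j^2\leq8\cdot2^{-j}Kl_0^2$. The limit $\gamma$ of the $\gamma_j$ has the stated form. It lies in $A$, since it does so at dyadic parameters and $A$ is closed over $U$. Any cluster point of $(\gamma(t)-p)/t$ as $t\to0_+$ is a tangent vector as required.
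\end{proof}

The next lemma is well known (cf.\ \cite[Proposition~16.20]{Th23}).

\begin{lemma}\label{reach}
Let $A\neq\emptyset$ be compact. If $\reach A\geq1/K$, then $A$ is $(0,K)$-convex. If $A$ is $(0,K)$-convex, then $\reach A\geq1/(32K)$.
\end{lemma}

\begin{proof}
Let $\reach A\geq1/K$ and let $r\in A$ be nearest to $m=(p+q)/2$. Then $|p-r|\leq|p-q|$, and $\langle m-r,u\rangle\leq0$ for $u\in\Tan(A,r)$. So Proposition~\ref{known}(i) gives $\langle m-r,p-r\rangle\leq K|m-r||p-q|^2/2$. Adding the same inequality for $q$ we get $|m-r|\leq K|p-q|^2/2$.

Conversely, $\dist(q-p,\Tan(A,p))\leq16K|p-q|^2$ holds by Lemma~\ref{arc} if $K|p-q|\leq1/16$, and trivially otherwise. Now use Proposition~\ref{known}(i).
\end{proof}

\begin{lemma}\label{fibres}
Let $A$ lie over a convex set $U\subset\R^n$ and be $(n,K)$-convex, with $K\diam A\leq1/16$. Then the fibres of $A$ are connected. If $B(w_0,2\rho)\subset U$ and $w,w'\in B(w_0,\rho)$, then the Hausdorff distance of $A_w$ and $A_{w'}$ is at most $2|w-w'|\diam A/\rho$.
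\end{lemma}

\begin{proof}
Connectedness follows from Lemma~\ref{arc}. Let $w\neq w'$, and join a given point of $A$ over $w$ to a point over $w'+\rho(w'-w)/|w'-w|$ by the curve of Lemma~\ref{arc}. This curve is $(2\diam A)$-Lipschitz and passes over $w'$ at a time $t\leq|w-w'|/\rho$.
\end{proof}

\begin{definition}
A \emph{$K$-chart over $\R^n$} is a mapping $\Phi=J\circ\Theta$ of $\R^d$ into itself, where $J$ is an isometry, $D\Theta$ is $K$-Lipschitz, $\|D\Theta-I\|\leq1/2$, and $\pi_n\circ J=\pi_n\circ\Theta=\pi_n$.
\end{definition}

Such a $\Phi$ is a $\frac32$-Lipschitz diffeomorphism of $\R^d$ with $2$-Lipschitz inverse.

\begin{lemma}\label{chart}
Let $\Phi$ be a $K$-chart over $\R^n$. If one of the sets $A$, $\Phi(A)$ is $(n,K)$-convex, then the other is $(n,7K)$-convex.
\end{lemma}

\begin{proof}
The vector $\Phi(\frac{p+q}2)-\frac12(\Phi(p)+\Phi(q))$ is vertical and has norm at most $K|p-q|^2/8$. Transporting the point $r$ of \eqref{mid} by $\Phi$ gives the constant $4(\frac32+\frac18)K$, and transporting it by $\Phi^{-1}$ gives $2(\frac94+\frac18)K$.
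\end{proof}

The following lemma is an analogue of the Tietze--Nakajima theorem (see \cite{BK10}). The sizes of the neighbourhoods play no role in it.

\begin{lemma}\label{global}
Let $A$ lie over an open convex set $U\subset\R^n$, let $K\diam A\leq1/16$, and let $p,q\in A$. Suppose that each point of $[\pi_n(p),\pi_n(q)]$ has an open neighbourhood $V\subset U$ for which $A|V$ is $(n,K)$-convex. Then \eqref{mid} holds for some $r\in A$, with $4K$ in place of $K$.
\end{lemma}

\begin{proof}
Put $x_i:=p+\frac iN(q-p)$, where $N$ is even and so large that any three consecutive points $\pi_n(x_i)$ lie in one of the sets $V$. Among the sequences $p=r_0,r_1,\dots,r_N=q$ in $A$ with $\pi_n(r_i)=\pi_n(x_i)$, choose one which minimizes $E:=\sum_i|r_{i+1}-r_i|^2$. For $0<i<N$, the point $r_i$ is then nearest to $(r_{i-1}+r_{i+1})/2$ in its fibre. So $s_i:=r_{i+1}-2r_i+r_{i-1}$ satisfies $|s_i|\leq2K|r_{i+1}-r_{i-1}|^2$, whence $\sum_i|s_i|\leq8KE$.

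The vectors $u_i:=r_i-x_i$ satisfy $u_0=u_N=0$ and $|u_i|\leq\diam A$. Summation by parts gives
$$E=\frac{|p-q|^2}N+\sum_i|u_{i+1}-u_i|^2=\frac{|p-q|^2}N-\sum_i\langle u_i,s_i\rangle\leq\frac{|p-q|^2}N+\frac E2.$$
Finally $u_{N/2}=-\frac12\sum_i\min\{i,N-i\}s_i$, and so $|u_{N/2}|\leq2NKE\leq4K|p-q|^2$. Take $r:=r_{N/2}$.
\end{proof}

\section{Towers and the characterization theorem}

\begin{definition}\label{tower}
Let $K>0$ and let $A\subset\R^d$ lie over an open convex set $U\subset\R^n$. We define by downward induction on $n$ when $A$ is a \emph{$K$-tower over $U$}. For $n=d$ we have $A=U$, and $A$ is a $K$-tower. For $n<d$ let
$$F:=\{w\in U:\ A_w\text{ is a singleton}\}$$
be the \emph{pinch set} of $A$. Then $A$ is a $K$-tower if each $w_0\in U$ has an open convex neighbourhood $V\subset U$ with the following property.
\begin{enumerate}
\item[(T1)] If $w_0\in F$, there is $\sigma:\R^n\to\R^{d-n}$ with $K$-Lipschitz derivative such that
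$$A|V\subset\{(w,v):\ |v-\sigma(w)|\leq K\dist(w,F)^2\}.$$
\item[(T2)] If $w_0\notin F$, there are a convex function $\alpha$ and a concave function $\beta>\alpha$ on $V$, a $K$-tower $Y$ over the convex set
\begin{equation}\label{W}
W:=\{(w,y)\in V\times\R:\ \alpha(w)<y<\beta(w)\},
\end{equation}
and a $K$-chart $\Phi$ over $\R^n$, such that $A|V=\Phi(X)$, where $X$ is the closure of $Y$ in $V\times\R^{d-n}$. Moreover, $X$ has exactly one point over each point of the graphs of $\alpha$ and $\beta$.
\end{enumerate}
\end{definition}

We first show that towers are $(n,CK)$-convex.

\begin{lemma}\label{glue}
Let $A$ lie over an open convex set $U\subset\R^n$, $n<d$, and let $K\diam A\leq1/64$. Suppose that {\rm(T1)} holds at each point of the pinch set $F$, and that each point of $U\setminus F$ has an open neighbourhood $V\subset U$ for which $A|V$ is $(n,K)$-convex. Then $A$ is $(n,16K)$-convex.
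\end{lemma}

\begin{proof}
Let $V$ and $\sigma$ be as in (T1), let $p,q\in A|V$, and put $S:=[\pi_n(p),\pi_n(q)]$. If $S\cap F=\emptyset$, Lemma~\ref{global} gives \eqref{mid} with $4K$. Otherwise $\dist(\cdot,F)\leq|p-q|$ on $S$, so all points of $A|S$ are within vertical distance $K|p-q|^2$ of the graph of $\sigma$. The value of $\sigma$ at the midpoint of $S$ differs from the mean of its values at the endpoints by at most $K|p-q|^2/8$. Hence any $r\in A$ over the midpoint satisfies \eqref{mid} with $3K$. Thus $A|V$ is $(n,4K)$-convex, and a second application of Lemma~\ref{global} finishes the proof.
\end{proof}

\begin{proposition}\label{suff}
There are $\theta>0$ and $C$, depending only on $d$, such that each $K$-tower $A$ over $U\subset\R^n$ with $K\diam A\leq\theta$ is $(n,CK)$-convex.
\end{proposition}

\begin{proof}
We find constants $\theta_n$, $C_n\geq1$ by downward induction; the case $n=d$ is trivial. In (T2) we have $\diam Y\leq2\diam A$. So if $\theta_n\leq\theta_{n+1}/2$, then $Y$ is $(n+1,C_{n+1}K)$-convex, $X$ is $(n,C_{n+1}K)$-convex, and $A|V$ is $(n,7C_{n+1}K)$-convex by Lemma~\ref{chart}. If also $7C_{n+1}\theta_n\leq1/64$, then Lemma~\ref{glue} applies and gives $C_n=112C_{n+1}$.
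\end{proof}

We turn to the key step of the converse. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,6]$ and $0$ on $[7,\infty)$. For $n<d$ denote the $(n+1)$-st coordinate of $x\in\R^d$ by $y=y(x)$, and put
$$P(x):=y\,(|x|^2+400y^2),\qquad G(x):=128\,\chi(|x|)P(x).$$

\begin{proposition}\label{step}
There is $\theta>0$, depending only on $d$, with the following property. Let $A$ lie over an open convex set $U\subset\R^n$, $n<d$, and be $(n,K)$-convex, with $K\diam A\leq\theta$. Let $w_0\in U$ and $\delta:=\diam A_{w_0}>0$. Assume that $A_{w_0}\subset\oB(0,\delta)$ and that the range of $y$ on $\{w_0\}\times A_{w_0}$ is $[-b,b]$, where $b\geq\delta/4$. Put $p_0:=(w_0,0)$ and
\begin{equation}\label{Theta}
g(p):=Kb^2\,G\Big(\frac{p-p_0}b\Big),\qquad\Theta(p):=p+g(p)e_{n+1}.
\end{equation}
Then $\Theta$ is a $CK$-chart over $\R^n$ with $\|D\Theta-I\|\leq CK\delta$. For each small open ball $V$ with centre $w_0$, the set $X:=\Theta^{-1}(A|V)$ has the following properties.
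\begin{enumerate}
\item[(a)] $X$ is $(n+1,CK)$-convex and $\diam X\leq6\delta$.
\item[(b)] $\pi_{n+1}(X)=\{(w,y):\ w\in V,\ \alpha(w)\leq y\leq\beta(w)\}$, where $\alpha$ is convex, $\beta$ is concave and $\alpha<\beta$.
\item[(c)] $X$ has exactly one point over each point of the graphs of $\alpha$ and $\beta$, and $X$ is the closure of $X|W$ in $V\times\R^{d-n}$, where $W$ is given by \eqref{W}.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\delta/4\leq b\leq\delta/2$, and $|g|\leq CKb^2$, $|Dg|\leq CKb$, $\|D^2g\|\leq CK$. Since $Kb\leq\theta$, we may assume $|g|\leq b/10$ and $|Dg|\leq1/20$. This proves the assertions on $\Theta$.

By Lemma~\ref{fibres}, if $V$ is small, then $A|V\subset B(p_0,5b)$, and over each $w\in V$ there are points of $A$ with $y>0.9b$ and with $y<-0.9b$. So $X\subset B(p_0,6b)$, whence $\diam X\leq12b\leq6\delta$, and over each $w\in V$ there are points of $X$ with $y>0.8b$ and with $y<-0.8b$. By Lemma~\ref{chart}, $X$ is $(n,K_1)$-convex with $K_1=CK$. We take $\theta$ so small that $16K_1(12b)^2\leq b/10$.

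\emph{Moving in a fibre.} We claim:
\begin{enumerate}
\item[($*$)] If $r\in X$, $y(r)\geq-b/2$ and $0\leq s\leq b/5$, then there is $\tilde r\in X$ with $\pi_n(\tilde r)=\pi_n(r)$, $y(\tilde r)=y(r)-s$ and $|\tilde r-r|\leq120s$.
\end{enumerate}
Indeed, let $\gamma$ be the curve of Lemma~\ref{arc} from $r$ to a point of the same fibre with $y<-0.8b$. It is $24b$-Lipschitz, and $y(\gamma(t))\leq y(r)-0.3bt+0.1bt$. So it reaches the level $y(r)-s$ at a time $t\leq5s/b$. Symmetrically, $y$ can be increased by $s$ if $y(r)\leq b/2$.

\emph{The effect of $\Theta$ on midpoints.} Let $p,q\in X$ be distinct, $m:=(p+q)/2$ and $\xi:=p-q$. On $B(p_0,6b)$ the function $g$ is the cubic polynomial $128Kb^{-1}P(\cdot-p_0)$. Therefore
$$\tfrac12(\Theta(p)+\Theta(q))=\Theta(m)+\kappa e_{n+1},\qquad\kappa:=\tfrac18D^2g(m)(\xi,\xi).$$
As $A|V$ is $(n,K)$-convex, there is $r\in X$ with $\pi_n(r)=\pi_n(m)$ and
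$$|\Theta(r)-\Theta(m)-\kappa e_{n+1}|\leq K|\Theta(p)-\Theta(q)|^2\leq2K|\xi|^2.$$
The mapping $\Theta^{-1}-\mathrm{id}$ is $\frac1{19}$-Lipschitz, and so
\begin{equation}\label{rm}
|r-m-\kappa e_{n+1}|\leq3K|\xi|^2+|\kappa|/10.
\end{equation}
In particular $|r-m|\leq CK|\xi|^2$, which is at most $b/5$ if $\theta$ is small.

Suppose that $y:=y(m)\geq b/4$. Then $x:=m-p_0$ satisfies $|x|\leq24y$. Writing $\xi_y:=y(\xi)$, we get
\begin{align*}
D^2P(x)(\xi,\xi)&=2y|\xi|^2+4\xi_y\langle x,\xi\rangle+2400\,y\xi_y^2\\
&\geq y\,(2|\xi|^2-96|\xi_y||\xi|+2400\,\xi_y^2)\geq y|\xi|^2.
\end{align*}
Hence $\kappa\geq4K|\xi|^2$, and \eqref{rm} gives $y(r)>y(m)$. Symmetrically, $y(r)<y(m)$ if $y(m)\leq-b/4$. In the remaining case $|y(m)|<b/4$ we have $|y(r)|<b/2$.

In all three cases ($*$) or its symmetric form, with $s=|y(r)-y(m)|$, yields $\tilde r\in X$ with $\pi_{n+1}(\tilde r)=\pi_{n+1}(m)$ and $|\tilde r-m|\leq CK|\xi|^2$. This proves (a).

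Let $\alpha(w)$ and $\beta(w)$ be the minimum and the maximum of $y$ on the fibre of $X$ over $w\in V$. In all three cases we also have
\begin{equation}\label{strict}
\alpha(\pi_n(m))<y(m)<\beta(\pi_n(m)).
\end{equation}
By Lemma~\ref{fibres} the fibres are connected and $\alpha,\beta$ are continuous, so (b) follows from \eqref{strict}. Two distinct points of $X$ over one point of the graph of $\alpha$ or $\beta$ would contradict \eqref{strict}. So $X|W$ omits exactly two points of each fibre. The fibres are connected and have more than one point, so they have no isolated points, and (c) follows.
\end{proof}

To obtain (T1) we have to control slopes. We call $A$ \emph{$\ep$-horizontal} (with respect to $\R^n$) if
$$\dist(e_j,\spa\Tan(A,p))\leq\ep\quad\text{for all }p\in A,\ 1\leq j\leq n.$$
For $n=0$ this condition is empty.

\begin{lemma}\label{horn}
Let $A$ lie over an open convex set $U\subset\R^n$, $n<d$, and be $(n,K)$-convex and $\frac1{2d}$-horizontal, with $K\diam A\leq1/32$. Then {\rm(T1)} holds at each point of the pinch set $F$, with $CK$ in place of $K$.
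\end{lemma}

\begin{proof}
Let $p^*=(w^*,v^*)\in A$, $w^*\in F$, and $T:=\Tan(A,p^*)$. The closure of $A$ has positive reach by Lemma~\ref{reach}, so $T$ is a convex cone. We have $\pi_n(T)=\R^n$ by Lemma~\ref{arc}, and $T$ contains no nonzero vertical vector by Lemma~\ref{fibres}. So if $u,u'\in T$ and $\pi_n(u')=-\pi_n(u)$, then $u+u'=0$. It follows that $T$ is the graph of a linear mapping $L:\R^n\to\R^{d-n}$. By horizontality, each unit vector of $\R^n$ has distance at most $1/2$ from $T$, whence $\|L\|\leq1$.

Put $\ell_{w^*}(w):=v^*+L(w-w^*)$. For $p=(w,v)\in A$, Lemma~\ref{arc} gives
$$|v-\ell_{w^*}(w)|\leq16K|p-p^*|^2\leq|p-p^*|/2.$$
Consequently $|p-p^*|\leq4|w-w^*|$, and
\begin{equation}\label{jet}
|v-\ell_{w^*}(w)|\leq256K|w-w^*|^2\qquad\text{for }(w,v)\in A,\ w^*\in F.
\end{equation}

Now let $w_0\in F$ and $B(w_0,8\rho)\subset U$. The set $E:=F\cap\oB(w_0,2\rho)$ is compact by Lemma~\ref{fibres}. If $w_1,w_2\in E$ and $s:=|w_1-w_2|$, then $\oB(w_1,s)\subset U$. By \eqref{jet} we have $|\ell_{w_1}-\ell_{w_2}|\leq CKs^2$ on this ball, and so $\|D\ell_{w_1}-D\ell_{w_2}\|\leq CKs$. Thus Proposition~\ref{whitney} applies with $M=CK$ and gives $\sigma$. If $(w,v)\in A$ and $w\in V:=B(w_0,\rho)$, then $\dist(w,F)$ is attained at some $w^*\in E$, and
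\[|v-\sigma(w)|\leq|v-\ell_{w^*}(w)|+|\ell_{w^*}(w)-\sigma(w)|\leq CK\dist(w,F)^2.\qedhere\]
\end{proof}

\begin{proposition}\label{nec}
There are $\theta>0$ and $C$, depending only on $d$, with the following property. If $A$ lies over an open convex set $U\subset\R^n$, is $(n,K)$-convex and $\theta$-horizontal, and $K\diam A\leq\theta$, then $A$ is a $CK$-tower over $U$.
\end{proposition}

\begin{proof}
We again find constants $\theta_n$, $C_n$ by downward induction, the case $n=d$ being trivial. Let $n<d$. If $\theta_n$ is small, (T1) holds by Lemma~\ref{horn}.

Let $w_0\notin F$ and $\delta:=\diam A_{w_0}$. After an isometry which preserves $\pi_n$, we may assume that $A$ contains the two points $p_\pm:=(w_0,0)\pm\frac\delta2e_{n+1}$. Then Proposition~\ref{step} applies with $b=\delta/2$. Take $V$ so small that also $\diam(A|V)\leq2\delta$, and put $Y:=X|W$. This set lies over $W$ and is $(n+1,CK)$-convex, and $CK\diam Y\leq C\theta_n$.

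For $p\in A|V$, both $p_+-p$ and $p_--p$ are within $CK\delta^2$ of $\Tan(A,p)$, by Lemma~\ref{arc}. Hence $\dist(e_{n+1},\spa\Tan(A,p))\leq CK\delta$. The set $\Theta(Y)$ is relatively open in $A$, and $\|D\Theta-I\|\leq CK\delta$. So $Y$ is $C\theta_n$-horizontal with respect to $\R^{n+1}$. If $\theta_n$ is small compared with $\theta_{n+1}$, then $Y$ is a $C_{n+1}CK$-tower over $W$, and (T2) holds.
\end{proof}

Lemma~\ref{reach} and Propositions~\ref{suff} and~\ref{nec}, with $n=0$, give our main result.

\begin{theorem}\label{main}
There are $\theta>0$ and $C\geq1$, depending only on $d$, such that the following holds for every nonempty compact set $A\subset\R^d$ and every $K>0$ with $K\diam A\leq\theta$.
\begin{enumerate}
\item[(i)] If $\reach A\geq1/K$, then $A$ is a $CK$-tower over $\R^0$.
\item[(ii)] If $A$ is a $K$-tower over $\R^0$, then $\reach A\geq1/(CK)$.
\end{enumerate}
\end{theorem}

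\begin{corollary}\label{maincor}
Let $a\in A\subset\R^d$. Then $\reach(A,a)>0$ if and only if there is $K>0$ such that $A\cap\oB(a,r)$ is a $K$-tower over $\R^0$ for all small $r>0$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{main} and Proposition~\ref{known}(iii), and note that $A$ and $A\cap\oB(a,r)$ have the same metric projection on $B(a,r/2)$.
\end{proof}

\begin{remark}
Each implication holds in a slightly stronger form. In (i) the charts can be taken from the finite-dimensional family \eqref{Theta}, composed with isometries; so they are cubic polynomials on the sets which they parametrize. In (ii) the last sentence of (T2) is not needed.
\end{remark}

\section{The structure at a point with a given tangent cone}

\begin{theorem}\label{germ}
Let $0\in A\subset\R^d$, $\reach(A,0)>0$ and $\spa\Tan(A,0)=\R^k$, where $k\geq1$. Then there are $e\in\R^k$, $K>0$, and arbitrarily small compact sets $X$ with the following properties.
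\begin{enumerate}
\item[(i)] The mapping $\Theta(p):=p-|p|^2e$ is a diffeomorphism near $X$, and $\Theta(X)$ is a neighbourhood of $0$ in $A$.
\item[(ii)] $D:=\pi_k(X)$ is a convex body in $\R^k$, the fibre $X_0$ is $\{0\}$, and $X$ is the closure of a $K$-tower over $\INt D$.
\item[(iii)] If $k=d-1$, then
\begin{equation}\label{slab}
X=\{(w,z):\ w\in D,\ \psi(w)\leq z\leq\vf(w)\},
\end{equation}
where $\psi\leq\vf$ are bounded, $\vf$ is semiconcave and upper semicontinuous, and $\psi$ is semiconvex and lower semicontinuous.
\end{enumerate}
Conversely, let $X$ be the closure of a $K$-tower with $K\diam X\leq\theta$ ($\theta$ as in Proposition~\ref{suff}), or any set as in {\rm(iii)}. Then each $C^{1,1}$-diffeomorphic image of $X$ has positive reach.
\end{theorem}

\begin{proof}
For the converse, $X$ is $(0,K')$-convex for some $K'$. In the first case this follows from Proposition~\ref{suff}. In the second, move the last coordinate of a midpoint to the nearest point of the interval $[\psi,\vf]$. Now apply Lemma~\ref{reach} and Proposition~\ref{known}(iv).

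For the direct part, by Proposition~\ref{known}(iii) we may assume that $A$ is compact, as small as we wish, and $(0,K_0)$-convex for a fixed $K_0$. Choose $u_0\in\R^k$ such that $S:=\R^k\cap\oB(u_0,2)$ is contained in $\Tan(A,0)$, and put $e:=32K_0u_0$. Then $\Theta$ is a diffeomorphism near $0$, the set $Z:=\Theta^{-1}(A)$ has positive reach, and $\Tan(Z,0)=\Tan(A,0)$. Vertical parts refer to $\pi_k$. We claim:
\begin{enumerate}
\item[($**$)] If $r\in Z$ is close to $0$, $t>0$ is small, $\zeta\in\R^k$ and $|\zeta|\leq t$, then there is $\tilde r\in Z$ such that $\pi_k(\tilde r-r)=tu_0+\zeta$ and the vertical part of $\tilde r-r$ has norm at most $t/4$.
\end{enumerate}
Indeed, for $\eta\in\R^k$, $|\eta|\leq2t$, put $h(\eta):=\Pi_Z(r+tu_0+\eta)-r-tu_0$. By Proposition~\ref{known}(ii), $h$ is continuous and $|h(\eta)-\eta|\leq t/4$. By Brouwer's theorem $\eta\mapsto\zeta+\eta-\pi_k(h(\eta))$ has a fixed point, which gives $\tilde r$. (Arguments of this kind appear in \cite[Remark~4.15]{Fe59} and \cite[Section~4]{RmZ}.)

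Let $p,q\in Z$ be distinct and close to $0$, $m:=(p+q)/2$ and $t:=8K_0|p-q|^2$. The midpoint of $\Theta(p)$ and $\Theta(q)$ is $\Theta(m)-tu_0$, and its distance from $A$ is at most $t/4$. Since $D\Theta(0)=I$, there is $r\in Z$ with
\begin{equation}\label{back}
|r-(m-tu_0)|\leq t/2.
\end{equation}
By ($**$) there is $\tilde r\in Z$ with $\pi_k(\tilde r)=\pi_k(m)$ and $|\tilde r-m|\leq t$.

By Proposition~\ref{known}(i) there is $\rho_0>0$ such that $|v|\leq|w|$ for $(w,v)\in Z\cap B(0,\rho_0)$. For small $\rho>0$ put
$$X:=\{(w,v)\in Z\cap B(0,\rho_0):\ |w|\leq\rho\}.$$
This is a compact neighbourhood of $0$ in $Z$, with $X_0=\{0\}$ and $\diam X\leq4\rho$. If $p,q\in X$, then $\tilde r\in X$. So $X$ is $(k,8K_0)$-convex and $D$ is convex. By ($**$) with $r=0$ we have $\INt D\neq\emptyset$, and by Lemma~\ref{arc}, $X$ is the closure of $X|\INt D$.

By Proposition~\ref{known}(ii), $\dist(u,\Tan(Z,p))\to0$ as $Z\ni p\to0$, uniformly for $u\in S$. Since $u_0$ and $u_0+e_j$ ($j\leq k$) belong to $S$, the set $X|\INt D$ is $\ep$-horizontal with $\ep\to0$ as $\rho\to0$. Proposition~\ref{nec} now gives (i) and (ii).

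Let $k=d-1$ and denote the last coordinate by $z$. By Lemma~\ref{fibres}, $X$ has the form \eqref{slab}, and the semicontinuity follows from compactness. Take distinct $p,q$ on the graph of $\vf$ with $z(q)\geq z(p)$, and put $l:=|\pi_k(q-p)|$. We show that
\begin{equation}\label{sc}
\vf(\pi_k(m))\geq z(m)-136K_0l^2.
\end{equation}
If $z(q)-z(p)\leq4l$, then $|p-q|^2\leq17l^2$, and \eqref{sc} follows from $(k,8K_0)$-convexity.

Otherwise put $s:=2t/(z(q)-z(p))=O(|p-q|)$. Let $\gamma$ be the curve in $Z$ from the point $r$ of \eqref{back} to $q$, given by Lemmas~\ref{reach} and~\ref{arc} with $n=0$. Since $q-r=\frac12(q-p)+O(|p-q|^2)$, we have
$$r_1:=\gamma(s)=r+\tfrac s2(q-p)+o(t)\qquad\text{as }\rho\to0.$$
The vector $\frac s2(q-p)$ has last coordinate $t$, and its projection to $\R^k$ has norm at most $t/4$. So for small $\rho$, \eqref{back} gives $|\pi_k(m-tu_0-r_1)|\leq t$ and $z(r_1)\geq z(m)+t/4$. Applying ($**$) to $r_1$ we find a point of $X$ over $\pi_k(m)$ with $z\geq z(m)$. This proves \eqref{sc}.

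Thus $\vf-544K_0|\cdot|^2$ is midpoint concave. Being upper semicontinuous, it is concave. The argument for $\psi$ is symmetric.
\end{proof}

\section{Topological manifolds with boundary}

We write $\mathbb D^j$ for the closed $j$-dimensional ball; $\mathbb D^0$ is a point and is its own interior.

\begin{lemma}\label{bundle}
Let $A$ be a tower over $U\subset\R^n$ such that every linear tangent cone of $A$ has dimension $k$. Then $k\geq n$, and $\pi_n:A\to U$ is a locally trivial bundle with fibre $\mathbb D^{k-n}$. The tangent cone of $A$ is linear at each point in the interior of a fibre.
\end{lemma}

\begin{proof}
We use downward induction on $n$; the case $n=d$ is clear. Let $n<d$.

If $w_0\in F$, then by (T1) the tangent cone at the point over $w_0$ is the graph of $D\sigma(w_0)$, and so $k=n$. If $w_0\notin F$, then $\Phi(Y)$ is relatively open in $A$. So the tower $Y$ of (T2) satisfies the assumption, and $k\geq n+1$. Hence either $F=U$ or $F=\emptyset$. In the first case $\pi_n:A\to U$ is a proper continuous bijection, and we are done.

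In the second case consider (T2) at any $w_0$. By induction $Y\to W$ is a bundle with fibre $\mathbb D^j$, $j=k-n-1$. It is trivial since $W$ is convex (\cite[\S11]{St51}). Identifying $W$ with $V\times(0,1)$ by means of $\alpha$ and $\beta$, we obtain a homeomorphism $h:V\times(0,1)\times\mathbb D^j\to Y$. Extend $h$ to $V\times[0,1]\times\mathbb D^j$ by sending $\{w\}\times\{0\}\times\mathbb D^j$ and $\{w\}\times\{1\}\times\mathbb D^j$ to the points of $X$ over $(w,\alpha(w))$ and $(w,\beta(w))$. These points are unique, and $X$ is bounded and closed over $V$, so the extension is continuous.

It induces a proper continuous bijection of $V\times\Sigma$ onto $X$, where $\Sigma\cong\mathbb D^{j+1}$ is the suspension of $\mathbb D^j$. This is a trivialization of $X$, and hence of $A|V$, over $V$. The interior of $\Sigma$ is the product of $(0,1)$ and the interior of $\mathbb D^j$, so the last assertion follows by induction.
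\end{proof}

\begin{theorem}\label{manif}
Let $A\subset\R^d$ have positive reach and let $k\geq0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ is a topological $k$-manifold with (possibly empty) boundary.
\item[(ii)] Every linear tangent cone of $A$ has dimension $k$.
\end{enumerate}
In this case the interior of the manifold $A$ is the set of points with linear tangent cone, and $A\cap\oB(a,r)$ is homeomorphic to $\mathbb D^k$ for each $a\in A$ and all small $r>0$.
\end{theorem}

\begin{proof}
Assume (ii), let $a\in A$, and put $A^*:=A\cap\oB(a,r)$ with $r$ small. If $p\in A^*$ and $|p-a|=r$, then $\Tan(A^*,p)\subset\{u:\langle u,a-p\rangle\geq0\}$. By Proposition~\ref{known}(i), (iii), this cone contains a vector with $\langle u,a-p\rangle>0$, so it is not linear. Thus $A^*$ satisfies (ii). By Corollary~\ref{maincor} and Lemma~\ref{bundle} with $n=0$, $A^*$ is homeomorphic to $\mathbb D^k$, and its interior points have linear tangent cones. In particular (i) holds.

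Assume (i), and let $T:=\Tan(A,a)$ be linear of dimension $j$; we may suppose $a=0$. Let $Q$ be the orthogonal projection onto $T$. By Proposition~\ref{known}(i), (ii), if $\rho$ is small, then $Q(x)\neq0$ for $0\neq x\in N:=A\cap B(0,2\rho)$, and $|\Pi_A(u)-u|\leq|u|/2$ for $u\in M:=T\cap B(0,\rho)$. So we have mappings of pairs
$$(M,M\setminus\{0\})\xrightarrow{\ \Pi_A\ }(N,N\setminus\{0\})\xrightarrow{\ Q\ }(T,T\setminus\{0\}),$$
and their composition is linearly homotopic to the inclusion. Hence the local homology group $H_j(N,N\setminus\{0\})$ is nonzero. In a $k$-manifold with boundary this forces $j=k$ and $a$ to be an interior point.
\end{proof}

Positive reach does not depend on the Riemannian metric \cite{Ba82}, so the equivalence holds in smooth Riemannian manifolds as well.

\section{Sets with positive reach in $\R^3$}

By a \emph{cell} in $\R^d$ we mean a set
$$\{x\in\R^d:\ |x_j|\leq f_j(x_1,\dots,x_{j-1}),\ j=1,\dots,d\},$$
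where $f_1=1$ and $f_2,\dots,f_d$ are nonnegative $C^\infty$ functions. Their zero sets can be arbitrary closed sets.

Every cell has positive reach. Indeed, start from the midpoint of two of its points $p,q$, and for $j=2,\dots,d$ in turn move the $j$-th coordinate to the nearest point of $[-f_j,f_j]$. Each move is $O(|p-q|^2)$, so Lemma~\ref{reach} applies.

\begin{theorem}\label{three}
Let $a$ be a non-isolated point of $A\subset\R^3$ with $\reach(A,a)>0$. Then for all small $r>0$ there is a homeomorphism of $\R^3$ which maps $A\cap\oB(a,r)$ onto a cell. Consequently, up to homeomorphisms of $\R^3$, the germs of sets with positive reach at non-isolated points are exactly the germs of cells.
\end{theorem}

\begin{proof}
We use the coordinates $(x,v)=(x,y,z)$. Apply Proposition~\ref{step} with $n=0$ to $A\cap\oB(a,r)$, with a diameter placed symmetrically on the $x$-axis. It replaces this set, up to a homeomorphism of $\R^3$, by a compact $(1,K)$-convex set $X$ lying over an interval $I$. The fibres over the endpoints of $I$ are singletons, and $K\diam X\to0$ as $r\to0$. The planar sets $X_x$ depend continuously on $x\in I$ in the Hausdorff metric, by Lemma~\ref{fibres} and, at the endpoints, by compactness. Put $\delta(x):=\diam X_x$ and $\Omega:=\{x\in I:\delta(x)>0\}$, which is an open subset of $\R$.

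\emph{Step 1: a continuous choice of directions.} In each component of $\Omega$ choose points $x_i$, $i\in\mathbb Z$, increasing from one end to the other, such that for $x\in[x_i,x_{i+1}]$ the set $X_x$ is within Hausdorff distance $\delta(x)/20$ of both $X_{x_i}$ and $X_{x_{i+1}}$. Let $u(x_i)$ be the unit direction of a diameter of $X_{x_i}$, with signs chosen so that $\langle u(x_i),u(x_{i+1})\rangle\geq0$. Extend $u$ continuously to $[x_i,x_{i+1}]$ along the shorter arc of the unit circle. Then $u(x)$ makes an angle at most $\pi/4$ with $u(x_i)$ or $u(x_{i+1})$. So the width $2b(x)$ of $X_x$ in the direction $u(x)$ satisfies
$$2b(x)\geq(0.9/\sqrt2-0.1)\,\delta(x)\geq\delta(x)/2.$$
Write $u=(\cos\vartheta,\sin\vartheta)$ with $\vartheta$ continuous on $\Omega$. Let $c(x)$ be the centre of the smallest rectangle which contains $X_x$ and has a side parallel to $u(x)$. For $x\in I\setminus\Omega$ let $c(x)$ be the point of $X_x$. Then $X_x\subset\oB(c(x),\delta(x))$, and $c$ is continuous on $I$. Extend $c$ continuously to $\R$.

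\emph{Step 2: straightening the fibres.} For $x\in\Omega$ let $R_x(v)$ be the vector $v-c(x)$ rotated by the angle $-\vartheta(x)\chi(|v-c(x)|/\delta(x))$. Then $R_x$ is a homeomorphism of $\R^2$ which is isometric on $X_x$. The set $R_x(X_x)$ satisfies the assumptions of Proposition~\ref{step} with $d=2$, $n=0$ and $b=b(x)$. Let $\Theta_x$ be the corresponding mapping \eqref{Theta}, and put $H_x:=\Theta_x^{-1}\circ R_x$. For $x\notin\Omega$ put $H_x(v):=v-c(x)$.

On $\Omega$ all these data depend continuously on $x$, and $|H_x(v)-v+c(x)|\leq15\delta(x)$. So $H(x,v):=(x,H_x(v))$ is a continuous bijection of $\R^3$, hence a homeomorphism.

Put $Z:=H(X)$. Its fibres $Z_x$ are continuous in $x$, so their projections $[\alpha(x),\beta(x)]$ to the $y$-axis are continuous too. By Proposition~\ref{step}, each $Z_x$ is $(1,CK)$-convex and has just one point over $\alpha(x)$ and one over $\beta(x)$. By Lemma~\ref{fibres} the slices $Z_{(x,y)}$ are intervals. Thus
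$$Z=\{(x,y,z):\ x\in I,\ \alpha(x)\leq y\leq\beta(x),\ \psi(x,y)\leq z\leq\vf(x,y)\}.$$

We check that the slices, and so $\psi$ and $\vf$, are continuous. Let $(x_i,y_i)\to(x,y)$ in $\pi_2(Z)$. By compactness, limits of points of $Z_{(x_i,y_i)}$ lie in $Z_{(x,y)}$. This settles the case when the latter is a singleton. Otherwise $\alpha(x)<y<\beta(x)$. Given $z\in Z_{(x,y)}$, choose $(y_i',z_i')\in Z_{x_i}$ converging to $(y,z)$. Lemma~\ref{fibres} applies to $Z_{x_i}$ with $\rho$ independent of $i$, and shows that $\dist(z_i',Z_{(x_i,y_i)})\to0$.

\emph{Step 3: passing to a cell.} Extend $\alpha,\beta,\psi,\vf$ continuously to $\R$ and $\R^2$. Subtract $(\vf+\psi)/2$ from $z$ and $(\alpha+\beta)/2$ from $y$, and change $x$ affinely. This takes $Z$ to a set $\{|x|\leq1,\ |y|\leq f_0(x),\ |z|\leq g_0(x,y)\}$ with continuous $f_0,g_0\geq0$.

Choose a smooth $f\geq0$ with the same zero set as $f_0$. On each line parallel to the $y$-axis, map $[-f_0(x),f_0(x)]$ linearly onto $[-f(x),f(x)]$ and translate the two remaining rays accordingly. This is a homeomorphism of $\R^3$. It replaces $f_0$ by $f$ and $g_0$ by another continuous function. The same operation in the variable $z$ then gives a cell.
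\end{proof}

Step 1 uses that the base is one-dimensional. The following variant of \cite[Example~7.13]{RZ17} shows that the theorem fails in $\R^4$.

\begin{example}\label{mobius}
There is a three-dimensional compact set in $\R^4$ with positive reach whose germ at $0$ is not homeomorphic to a germ of a cell in any $\R^N$.

Take disjoint closed discs in $\R^2\setminus\{0\}$ converging to $0$. Inside the $i$-th disc choose a smooth simple closed curve of length $1$, and a thin open tubular neighbourhood $\Omega_i$ of it. Let $s(w)\in\R/\mathbb Z$ be the arc-length parameter of the point of the curve nearest to $w\in\Omega_i$. We may assume that $s$ is smooth up to the boundary of $\Omega_i$ and $|\nabla s|\leq2$. The unit vector $u:=(\cos\pi s,\sin\pi s)$ is defined on $\Omega_i$ up to sign.

Choose a smooth $h_i\geq0$ on $\R^2$ which is positive exactly on $\Omega_i$. After multiplying it by a small constant, we have $\|h_i\|_{C^2}\leq1$, $\max h_i\cdot\sup_{\Omega_i}\|D^2u\|\leq1$ and $h_i\leq\dist(\cdot,\R^2\setminus\Omega_i)^2$. Put
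$$M:=(\R^2\times\{0\})\cup\bigcup_i\{(w,tu(w)):\ w\in\Omega_i,\ |t|\leq h_i(w)\}.$$
Let $U$ be a small open disc centred at $0$. Then $M|U$ satisfies (T1) with $\sigma=0$ and $K=1$. Over a small disc $V\subset\Omega_i$, the set $M$ is the image of $\{w\in V,\ |t|\leq h_i(w)\}$ under $(w,t)\mapsto(w,tu(w))$. On $V\times[-\max h_i,\max h_i]$, the first two derivatives of this mapping and the Lipschitz constant of its inverse are bounded independently of $i$. So $M|V$ is $(2,K)$-convex with an absolute constant $K$. By Lemmas~\ref{glue} and~\ref{reach}, the closure $A$ of $M|U$ has positive reach if $U$ is small enough.

For large $i$, the set $\{(w,tu(w)):w\in\Omega_i,\ |t|<h_i(w)\}$ is open in $A$ and is the product of an open M\"obius band with an interval. So each neighbourhood of $0$ in $A$ contains an open non-orientable $3$-manifold.

A cell contains no such open subset. At a point $p$ of a cell let $S(p)$ be the set of indices $j$ with $f_j>0$ at $p$. The other functions $f_j$ have zero derivative at $p$, and the constraints with $j\in S(p)$ are triangular. Hence the tangent cone spans exactly the coordinate subspace indexed by $S(p)$. On a connected open subset which is a $3$-manifold, $S(p)$ therefore has three elements, by Theorem~\ref{manif} (whose proof is local). Since $S(p)\subset S(q)$ for $q$ near $p$, it is constant there. So this subset lies in a three-dimensional coordinate subspace and is orientable.
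\end{example}

\begin{thebibliography}{99}

\bibitem{Ba82}
V. Bangert, {\it Sets with positive reach}, Arch. Math. (Basel) {\bf 38} (1982), 54--57.

\bibitem{BK10}
C. Bjorndahl and Y. Karshon, {\it Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. {\bf 62} (2010), 975--993.

\bibitem{Fe59}
H. Federer, {\it Curvature measures}, Trans. Amer. Math. Soc. {\bf 93} (1959), 418--491.

\bibitem{Gl58}
G. Glaeser, {\it \'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. {\bf 6} (1958), 1--124.

\bibitem{LG09}
E. Le Gruyer, {\it Minimal Lipschitz extensions to differentiable functions defined on a Hilbert space}, Geom. Funct. Anal. {\bf 19} (2009), 1101--1118.

\bibitem{Ly05}
A. Lytchak, {\it Almost convex subsets}, Geom. Dedicata {\bf 115} (2005), 201--218.

\bibitem{Ly24}
A. Lytchak, {\it A note on subsets of positive reach}, Math. Nachr. {\bf 297} (2024), 932--942.

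\bibitem{RZ17}
J. Rataj and L. Zaj\'\i\v cek, {\it On the structure of sets with positive reach}, Math. Nachr. {\bf 290} (2017), 1806--1829.

\bibitem{RZ26}
J. Rataj and L. Zaj\'\i\v cek, {\it A characterization of the local structure of two-dimensional sets with positive reach}, Adv. Math. {\bf 495} (2026), 110952.

\bibitem{Re56}
Yu.G. Reshetnyak, {\it On a generalization of convex surfaces} (Russian), Mat. Sb. N.S. {\bf 40}(82) (1956), 381--398.

\bibitem{RmZ}
M. Rmoutil and L. Zaj\'\i\v cek, {\it Some remarks on prox-regular sets in Hilbert spaces}, preprint, 2026, arXiv:2612.16616.

\bibitem{St51}
N. Steenrod, {\it The Topology of Fibre Bundles}, Princeton Univ. Press, Princeton, 1951.

\bibitem{Th23}
L. Thibault, {\it Unilateral Variational Analysis in Banach Spaces, Part II: Special Classes of Functions and Sets}, World Scientific, Singapore, 2023.

\bibitem{Vi83}
J.-P. Vial, {\it Strong and weak convexity of sets and functions}, Math. Oper. Res. {\bf 8} (1983), 231--259.

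\end{thebibliography}
\end{document}
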